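# Self-force driven motion at third order in the mass ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Detweiler-Whiting decomposition to all orders in the mass ratio, within the method of matched asymptotic expansions. The effective metric is a vacuum solution, unique up to smooth diffeomorphisms, and the laws of motion in it are local and odd in the multipole moments of the body. It follows that a nonspinning black hole, or spherical compact body, moves on a geodesic of this metric through third order. An arbitrary compact body moves as a test body through second order. We also derive the third order correction to the background geodesic in covariant form.

## I. The two-body problem beyond second order

The relativistic two-body problem has to be solved by approximation. Numerical relativity becomes costly when the masses are very unequal, and post-Newtonian series lose accuracy in strong fields. The extreme mass ratio inspirals sought by LISA have both features. They are treated by expanding in a parameter ε proportional to the mass m of the small body, whose own field then drives it off the geodesics of the background.

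The first order self-force was found by Mino, Sasaki and Tanaka [1] and by Quinn and Wald [2]. Detweiler and Whiting (DeWh) [3] recast it as free fall in an effective vacuum metric, obtained by removing a singular field from the perturbation. Gralla and Wald [4] derived the covariant equation for the deviation from the background geodesic, and Spallicci, Ritter and Aoudia [5] recovered it directly from the DeWh geodesic.

Pound [6] and Gralla [7] reached second order for nonspinning spherical bodies, and Pound [8] gave the corresponding covariant deviation equation. The recent treatment by Musaeus, Pound and Upton [9] is also at second order. Harte's non-perturbative result [10] excludes black holes, and its effective metric is not a vacuum solution. Harte, Blanco and Flanagan [11] obtained vacuum effective fields in nonlinear scalar theories, deferring the application to gravity. Galley [12] reached third order in a scalar model, and power counting suggests that internal structure enters the acceleration only at fourth order [13]. To our knowledge, the third order gravitational equation of motion has not been derived from the Einstein equation.

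We ask whether the DeWh picture survives at that order. Since any force can be absorbed into some effective metric [8], the singular field has to be fixed beforehand by an explicit rule. We give such a rule at all orders and show that it describes every solution. A reflection symmetry and dimensional analysis then determine the motion, without an explicit solution of the fourth order field equation.

The rule combines Pound's local expansion [14] with the way Blanchet and Damour [15] restore the gauge condition. The use of dimensions to constrain forces goes back to Thorne and Hartle [16]. The reflection extends a parity pattern known at first and second order [9].

We use G = c = 1 and the signature (− + + +).

## II. The singular and radiative parts of the nonlinear perturbations

### A. The metric outside the body

Let $g$ be a smooth vacuum metric, $\gamma_0$ a timelike curve, and $(t,x^i)$ its Fermi-Walker coordinates, with $r=|x|$. A function has *degree* $p$ if it is a finite sum of terms $r^p[\ln(r/r_0)]^q f(t,x/r)$, where $f$ is smooth and $r_0$ is a fixed length. "Polynomial" means polynomial in $x^i$, with coefficients depending on $t$.

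Our assumption is the standard one of matched expansions [4, 6]. Outside the body,

$$
\mathsf g=g+\sum_{n\ge1}\sum_{p\ge-n}\varepsilon^n h_{n,p},\qquad G_{\mu\nu}[\mathsf g]=0, \tag{1}
$$

where $h_{n,p}$ has degree $p$. The leading mass $m_1$, defined by $(h_{1,-1})_{tt}=2m_1/r$, is nowhere zero. Higher coefficients may contain powers of $\ln\varepsilon$, which we treat as constants and omit from order symbols. Hintz [17] has constructed such families for black holes.

All series are formal. A field is *smooth* if its terms are polynomials, so that it is a Taylor series about the worldline. Equations hold to all orders in $r$. A gauge transformation is $\exp\mathcal L_\xi$, with $\xi=\sum\varepsilon^n\xi_{n,p+1}$ summed as in Eq. (1) and $\xi_{n,p+1}$ of degree $p+1$. It need not be smooth.

We order terms first by $n$ and then by $p$, so every nonzero series has a leading term. We call $n+p$ the *level*. The terms of level $j$ form the $j$-th order of the inner expansion, in which $x^i/\varepsilon$ is held fixed.

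### B. The static problem

Let a bar denote flat trace reversal and Δ the flat Laplacian. Set $(\mathrm{div}\,k)_\mu=\partial_jk_{\mu j}$ and $(\mathsf D\xi)_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$, with time derivatives dropped. The leading part $G_0$ of the linearised Einstein tensor satisfies

$$
2G_0[k]=-\Delta\bar k+\overline{\mathsf D\,\mathrm{div}\,\bar k},\qquad
\mathrm{div}\,\overline{\mathsf D\xi}=\Delta\xi,\qquad
G_0[\mathsf D\xi]=0,\qquad \mathrm{div}\,G_0[k]=0. \tag{2}
$$

Consider $r^pY_{\ell}$ times a polynomial in $s=\ln(r/r_0)$, where $Y_\ell$ is a spherical harmonic. On it, $r^2\Delta$ acts as $(\partial_s+p-\ell)(\partial_s+p+\ell+1)$. Hence the harmonic functions of degree $p$ are the $r^pY_\ell$ with $\ell=p$ (polynomial) or $\ell=-p-1$ (decaying). Let Π extract these logarithm-free terms. Every function of degree $p-2$ has exactly one preimage of degree $p$ annihilated by Π, which defines $\Delta^{-1}$.

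The *multipoles* [18] have $\bar k^{(\ell)}_{ij}=0$ and

$$
\bar k^{(\ell)}_{00}=\frac{4(-1)^\ell}{\ell!}M_L\,\partial_L\frac1r,\qquad
\bar k^{(\ell)}_{0i}=\frac{4(-1)^\ell\ell}{(\ell+1)!}\epsilon_{iab}S_{bL-1}\,\partial_{aL-1}\frac1r, \tag{3}
$$

where $M_L$ and $S_L$ are symmetric and trace-free. We call *exceptional* the harmonic covectors

$$
b_0=\frac{4c_0}{r},\qquad b_i=\frac{4c_i}{r}+\frac{2\epsilon_{ijk}d_jx_k}{r^3}. \tag{4}
$$

The following facts hold degree by degree. They are proved in the Appendix.

- **(S1)** Among harmonic covectors, the divergences of harmonic symmetric tensors form the orthogonal complement of the exceptional ones. The inner product is that of the components on the unit sphere.
- **(S2)** If $b\ne0$ is exceptional, no $k$ solves $G_0[k]+\frac12\overline{\mathsf Db}=0$.
- **(S3)** If $\mathsf D\xi$ is a polynomial plus a multipole, the multipole vanishes and ξ is a polynomial.
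- **(S4)** If $k$ has degree $p$ and $G_0[k]$ is a polynomial, then $k=\mathsf D\xi+k'$. Here $k'$ is a polynomial for $p\ge0$ and a multipole for $p<0$.

For a harmonic covector $b$, let $Jb$ be the harmonic tensor of least norm whose divergence is the non-exceptional part of $b$. The operators Π, $\Delta^{-1}$ and $J$ commute with rotations and spatial reflections.

### C. The singular field

The *data* are a smooth metric $\hat g$, a timelike curve γ, and moments $K$ along γ. The moments are the mass $m$, the spin $S_i$, and $M_L,S_L$ for $\ell\ge2$. The mass dipole is zero. No field equation or equation of motion is imposed yet.

We work in the Fermi-Walker coordinates of $(\hat g,\gamma)$ and denote by $a_i$ the acceleration of γ in $\hat g$. A moment of rank ℓ has *order* $\ell+1$. The acceleration has *weight* 1, the $j$-th covariant derivative of the curvature has weight $j+2$, and each time derivative adds 1. In these coordinates $\hat g$ is the flat metric plus terms of degree $w\ge1$, whose coefficients are polynomials of weight $w$ in the acceleration, the curvature and its derivatives [19].

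For a symmetric tensor $H$, define

$$
Z_\mu=\hat\nabla^\nu\!\left(H_{\mu\nu}-\tfrac12\hat g_{\mu\nu}\hat g^{\rho\sigma}H_{\rho\sigma}\right),\qquad
\mathcal Z_{\mu\nu}=\hat\nabla_{(\mu}Z_{\nu)}-\tfrac12\hat g_{\mu\nu}\hat\nabla^\rho Z_\rho .
$$

We solve the reduced equation

$$
G[\hat g+H]=G[\hat g]+\mathcal Z \tag{5}
$$

with $H=\sum_{n\ge1,\,w\ge0}H_{n,w}$. The term $H_{n,w}$ has order $n$, weight $w$ and degree $w-n$. By Eq. (2), the parts of Eq. (5) and of $Z$ with this order and weight read

$$
\Delta\bar H_{n,w}=\Lambda_{n,w},\qquad Z_{n,w}=\mathrm{div}\,\bar H_{n,w}+V_{n,w}.
$$

Here Λ and $V$ involve only the $H_{n',w'}$ with $n'\le n$, $w'\le w$ and $(n',w')\neq(n,w)$. We can therefore define the singular field recursively:

$$
\bar H_{n,w}=\Delta^{-1}\Lambda_{n,w}-J\,\Pi\!\left(\mathrm{div}\,\Delta^{-1}\Lambda_{n,w}+V_{n,w}\right)+\delta_{w0}\,\bar k^{(n-1)}. \tag{6}
$$

Each coefficient of $H[\hat g,\gamma,K]$ is a universal polynomial in the moments, the acceleration, the curvature and their derivatives. The field does not depend on the origin of time or on the initial triad, so it is covariant under smooth diffeomorphisms.

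By (S1), $\Pi Z$ is exceptional. It thus defines, through Eq. (4), seven local polynomials $c_\mu$ and $d_i$. Since $Z_{n,w}$ has degree $w-n-1$,

$$
\text{terms of order } n \text{ have weight } n \text{ in } c_\mu \text{ and weight } n-1 \text{ in } d_i. \tag{7}
$$

### D. The reflection $r\to-r$

For $f$ of degree $p$, set $f^\star(t,x)=(-1)^pf(t,-x)$, and apply this to tensors component by component. The operation reverses the sign of $r$ while keeping $x^i$ and the logarithms fixed. It preserves products and commutes with derivatives. Polynomials are even under it, and decaying harmonic functions are odd.

**Result 1.** *At fixed $\hat g$ and γ, $H[K]^\star=H[-K]$. The polynomials $c_\mu$ and $d_i$ are odd in the moments.*

*Proof.* The reflection fixes $\hat g$ and commutes with Π and $\Delta^{-1}$. It also commutes with $J$, which maps polynomials to polynomials and decaying harmonics to decaying harmonics or zero. The multipoles (3) are linear in $K$ and odd under the reflection. Induction in Eq. (6) gives the first claim, and hence $Z[K]^\star=Z[-K]$. The covectors (4) are odd, which gives the second. ∎

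For a constant mass on a geodesic in vacuum, the part of $H$ linear in $m$ is the DeWh singular field. To see this, write the trace-reversed DeWh field as [19]

$$
\left[\frac{F_1}{\partial_\tau\sigma}\right]_{\tau_{\rm ret}}-\left[\frac{F_1}{\partial_\tau\sigma}\right]_{\tau_{\rm adv}}-\int_{\tau_{\rm ret}}^{\tau_{\rm adv}}F_2\,d\tau ,
$$

where σ is Synge's world function and $F_1,F_2$ are smooth. The reflection exchanges the two roots $\tau=t\mp r+\dots$ of $\sigma=0$, so this field is odd. The two fields solve the same wave equation and have the same Coulomb term. The leading term of their difference would be an odd harmonic polynomial, so the difference vanishes.

### E. The effective metric

Now let the data be series in ε. We take $\hat g=g+h^{\rm R}$ with $h^{\rm R}=O(\varepsilon)$, the curve γ displaced from $\gamma_0$ by $O(\varepsilon)$, and moments of rank ℓ of size $O(\varepsilon^{\ell+1})$. The Fermi coordinates of $(\hat g,\gamma)$ and $(g,\gamma_0)$ differ by a smooth gauge transformation. Thus $\hat g+H$ is a series of the type in Eq. (1), and the leading term of any series is the same in both coordinate systems.

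**Lemma.** *Let $k$ have degree $p$. Suppose that $G[\hat g+H]+\varepsilon^nG_0[k]$ has no terms up to and including $\varepsilon^nr^{p-2}$. Then $Z$ has no terms up to and including $\varepsilon^nr^{p-1}$, and $G_0[k]$ is a polynomial.*

*Proof.* By Eq. (5), the hypothesis concerns the series

$$
G[\hat g]+\mathcal Z+\varepsilon^nG_0[k]. \tag{8}
$$

Suppose that $Z$ has a leading term $\varepsilon^{n'}b$, of degree $p'-1$, with $(n',p')$ not later than $(n,p)$. Take the $\hat g$-divergence of (8). The Bianchi identity removes $G[\hat g]$, and Eq. (2) gives $\Delta b=0$. Hence $b=\Pi b$ is exceptional and $p'\le0$.

The smooth tensor $G[\hat g]$ has no term of degree $p'-2$. The coefficient of $\varepsilon^{n'}r^{p'-2}$ in (8) therefore gives $\frac12\overline{\mathsf Db}+G_0[k']=0$, with $k'=k$ or $k'=0$. This contradicts (S2) and proves the first claim. It follows that $-G_0[k]$ is a term of $G[\hat g]$, and so is a polynomial. ∎

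**Result 2.** *The metric $\hat g+H$ is a vacuum solution if and only if*

$$
G[\hat g]=0,\qquad c_\mu=0,\qquad d_i=0. \tag{9}
$$

*Proof.* If $G[\hat g+H]=0$, the Lemma with $k=0$ gives $Z=0$. Then $c=d=0$, and Eq. (5) gives $G[\hat g]=0$.

Conversely, Eq. (9) gives $G[\hat g+H]=\mathcal Z$ and $\Pi Z=0$. By the Bianchi identity of $\hat g+H$, a leading term of $Z$ would be harmonic, and so equal to its own image under Π. Hence $Z=0$. ∎

**Result 3.** *Every solution (1) is gauge equivalent to*

$$
\mathsf g=\hat g+H[\hat g,\gamma,K]. \tag{10}
$$

*The data satisfy Eq. (9) and are unique up to a smooth gauge transformation.*

*Proof of existence.* Start from $\hat g=g$, $\gamma=\gamma_0$ and $K=0$. Let $\varepsilon^nk$, of degree $p$, be the leading term of $\mathsf g-\hat g-H$. Since $G[\mathsf g]=0$, the Lemma applies. By (S4), $k=\mathsf D\xi+k'$, and we remove its parts as follows.

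1. The gauge transformation generated by $-\varepsilon^n\xi$ removes $\mathsf D\xi$.
2. If $k'$ is a polynomial, we add $\varepsilon^nk'$ to $\hat g$. This changes $H$ only at $O(\varepsilon^{n+1})$.
3. If $k'$ is a multipole, we add its moments, other than a mass dipole, to $K$. By Eq. (6), the leading change of $H$ is that multipole. The first step of the whole process sets $m=\varepsilon m_1$.
4. A mass dipole $\varepsilon^nM_i$ can occur only for $n\ge2$. We displace γ by $\varepsilon^{n-1}M_i/m_1$. The leading change of $H$ is the shift of its Coulomb term, which is the required dipole.

The leading term of the difference is now later than before, and we repeat.

Each step is local in $t$. Indeed, refer the moments to the triad obtained by orthonormalising the coordinate basis against the tangent of γ. The coefficients of $\hat g+H$ at time $t$ are then polynomials in those of the data and their derivatives at that time.

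Each step is also dimensionally homogeneous. If ε is regarded as a length, the level of a coefficient is its dimension in inverse lengths. This dimension is never negative, for the data as for ξ, and time derivatives raise it. Consequently,

$$
\text{a step of level } j \text{ depends only on levels} \le j \text{ and alters only levels} \ge j. \tag{11}
$$

The step $(n,p)$ also leaves powers of ε below $n$ unchanged. Every coefficient is therefore altered finitely many times, and the process converges as a formal series to Eq. (10). Result 2 then gives Eq. (9).

*Proof of uniqueness.* Let $\exp\mathcal L_\xi$ relate two metrics of the form (10). Assume inductively that ξ, the difference of the effective metrics and the difference of the moments are $O(\varepsilon^n)$. Assume also that the curves differ by $O(\varepsilon^{n-1})$. This holds for $n=1$.

At order $\varepsilon^n$, $\mathcal L_\xi g$ equals a smooth tensor plus the linear fields of the changes in the moments and in the curve. Each of these fields begins with a multipole, as in steps 3 and 4. Consider the lowest degree $p$ at which such a multipole occurs or $\xi_{n,p+1}$ is not a polynomial. There $\mathsf D\xi_{n,p+1}$ is a polynomial plus a multipole, so (S3) shows that no such degree exists.

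Thus these changes vanish and ξ is smooth at order $\varepsilon^n$. By covariance we absorb this part of ξ into one set of data, which advances the induction. ∎

The construction is local, so the Taylor coefficients of $h^{\rm R}$ at a point of γ depend only on the expansion of the physical metric at that point. They inherit its causal behaviour.

## III. The equations of motion in the two metrics and their difference

### A. Motion in the effective metric

The equations $c_\mu=d_i=0$ are the laws of motion, to all orders. We first find their lowest terms.

Through weight 1, $\hat g=-(1+2a_ix^i)dt^2+dx^idx^i$. Let $u_\mu$ be the unit normal to the surfaces of constant $t$. The part of $H$ linear in $m$, trace-reversed with $\hat g$, is $\phi\,u_\mu u_\nu$, where $\Delta\phi+a_i\partial_i\phi=0$. Hence

$$
\phi=\frac{4m}{r}-\frac{2m\,a_ix^i}{r},\qquad Z_\mu=\frac{4(\dot m\,u_\mu+m\,a_\mu)}{r}
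$$

to this weight.

The spin contributes $-\partial_t\bar k^{(1)}_{0i}=2\epsilon_{ijk}\dot S_jx_k/r^3$ to $Z_i$. The only other vector of this order and weight that is linear in the spin is $\epsilon_{ijk}S_ja_k$. It is polar and cannot enter the axial vector $d_i$. Therefore

$$
c_0=-\dot m+\dots,\qquad c_i=m\,a_i+\dots,\qquad d_i=\dot S_i+\dots, \tag{12}
$$

where the omitted terms have order at least 2 in $c_\mu$ and at least 3 in $d_i$. In particular, $a_i=O(\varepsilon)$ and $\dot m=O(\varepsilon^2)$, so $\gamma_0$ is a geodesic of $g$.

By Result 1, there are no terms quadratic or quartic in the moments. The first nonlinear terms are those cubic in $m$, and they have the following property:

$$
\text{every term cubic in } m \text{ alone contains } a_i,\ \dot m, \text{ or a derivative of these.} \tag{13}
$$

Indeed, by (7) such a term has weight 3 in $c_\mu$ and weight 2 in $d_i$. Without one of the listed factors, it would be linear in the curvature of $\hat g$ or in its first derivative. Since $\hat g$ is a vacuum metric, these consist of the tidal tensors $\mathcal E_{ij}$, $\mathcal B_{ij}$, their time derivatives, and $\mathcal E_{ijk}$, $\mathcal B_{ijk}$ [6]. All are symmetric and trace-free, of rank two or three. No rotationally covariant linear map takes them to a scalar or a vector.

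**Result 4.** *Any compact body obeys the test-body laws in $\hat g$, up to forces and torques $O(\varepsilon^4)$. That is,*

$$
\hat\nabla_\nu\hat T^{\mu\nu}=O(\varepsilon^4), \tag{14}
$$

*where $\hat T^{\mu\nu}$ is a pole-dipole-quadrupole distribution on γ, linear in the moments.*

*Proof.* By (13), the terms cubic in $m$ are $O(\varepsilon^4)$. All other nonlinear terms have order at least 4. The linear parts of $c_\mu$ and $d_i$ are therefore $O(\varepsilon^4)$.

Let $H^{\rm lin}$ be the part of $H$ linear in $K$, and δG the linearised Einstein tensor of $\hat g$. Equation (5) gives $\delta G[H^{\rm lin}]=\mathcal Z^{\rm lin}$. Taking the divergence shows that the leading term of $Z^{\rm lin}$ is harmonic, hence exceptional. Thus $Z^{\rm lin}=O(\varepsilon^4)$.

Extend the fields across γ by Hadamard's finite part Pf, and set

$$
8\pi\hat T=\delta G[\mathrm{Pf}\,H^{\rm lin}]-\mathrm{Pf}\,\delta G[H^{\rm lin}].
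$$

This distribution is supported on γ. The first term is identically conserved and the second is $O(\varepsilon^4)$, which proves Eq. (14). Through third order $H^{\rm lin}$ has degree at least −3, so $\hat T$ contains at most two derivatives of the delta function. Its part of weight zero is the usual source of the multipoles (3). ∎

Equation (14) is Mathisson's form of the Mathisson-Papapetrou-Dixon equations with quadrupole [20]. It gives the acceleration through second order, and it applies to a Kerr black hole.

We call the body *spherical and nonspinning* if two conditions hold.

1. In some gauge, the terms of levels 0 and 1 in $\mathsf g$ are those of a Schwarzschild metric of constant mass, in manifestly spherical form.
2. At one instant, $S_i=O(\varepsilon^5)$.

The first says that the inner expansion is Schwarzschild up to $O(\varepsilon^2)$, where tidal fields enter. This is the description used at second order [6, 7]. The second only fixes a constant of integration.

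**Result 5.** *A spherical nonspinning body has $\dot m=O(\varepsilon^5)$, and its worldline satisfies*

$$
\frac{\hat D^2\hat z^\alpha}{d\lambda^2}=O(\varepsilon^4), \tag{15}
$$

*where $\hat z^\alpha$ are the coordinates of γ, and $\hat D$ and λ are the covariant derivative and proper time of $\hat g$.*

*Proof.* The coefficient of $\varepsilon^n$ in a moment of rank ℓ is fixed at a step of level $n-\ell-1$. By (11), for $n\le\ell+2$ it has the same value as for the exact Schwarzschild metric. For that metric all steps can be taken spherically symmetric, so the moments with $\ell\ge1$ vanish. By uniqueness, this does not depend on how the steps are taken.

Hence $S_i=O(\varepsilon^4)$, and all higher moments are $O(\varepsilon^5)$. By Result 1, the only terms of $c_\mu$ and $d_i$ that can exceed $O(\varepsilon^5)$ are those linear in $m$, linear in $S_i$, or cubic in $m$.

The cubic terms are $O(\varepsilon^4)$, so $c_\mu=0$ gives $\dot m=O(\varepsilon^4)$ and $a_i=O(\varepsilon^3)$. By (13), the cubic terms are then $O(\varepsilon^6)$. Now $d_i=0$ gives $\dot S_i=O(\varepsilon^5)$, and the second condition gives $S_i=O(\varepsilon^5)$ at all times. Returning to $c_\mu=0$, we find that $\dot m$ and $m\,a_i$ are $O(\varepsilon^5)$. ∎

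The third order radiative field is simple to extract. The reflection commutes with smooth gauge transformations, so it may be taken in the background coordinates. For a spherical nonspinning body, in any gauge in which Eq. (10) holds, Result 1 gives

$$
\hat g=\tfrac12(\mathsf g+\mathsf g^\star)-H^{(2)}[\hat g,\gamma]+O(\varepsilon^4). \tag{16}
$$

Here $H^{(2)}$ is the $m^2$ part of $H$ with $a_i=\dot m=0$, and it may be evaluated with the first order effective metric. The $m^3$ part of the singular field is odd and drops out.

The field $H^{(2)}$ solves the same wave equation as the field $h^{\rm SS}$ of Pound and Miller [21], which is known explicitly through $O(r)$. Both are local and even, so they differ by a smooth local tensor. This difference changes the acceleration by $m^2$ times a vector of weight 3, which vanishes by the argument for (13). Either field may therefore be used in Eq. (16) to obtain the third order force.

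### B. Mapping on the background spacetime

From here on the body is spherical and nonspinning, and derivatives and curvature refer to $g$. The difference between the connections of $\hat g$ and $g$ is

$$
C^\alpha{}_{\mu\nu}=\tfrac12\left(g^{\alpha\beta}-h^{{\rm R}\,\alpha\beta}+h^{{\rm R}\,\alpha}{}_\rho\,h^{{\rm R}\,\rho\beta}\right)\left(2h^{\rm R}_{\beta(\mu;\nu)}-h^{\rm R}_{\mu\nu;\beta}\right)+O(\varepsilon^4). \tag{17}
$$

Parametrise γ by its background proper time τ, and let $U$ be its tangent. Equation (15) says that $\nabla_UU+C(U,U)$ is parallel to $U$, up to $O(\varepsilon^4)$. Since $\nabla_UU$ is orthogonal to $U$,

$$
\nabla_UU=-C(U,U)-U\,g\big(U,C(U,U)\big)+O(\varepsilon^4). \tag{18}
$$

### C. Difference between the self-forced and the background motion

Let $z(\tau)$ be the background geodesic, with four-velocity $u$. Define the deviation $y=O(\varepsilon)$ by $\hat z(\tau)=\exp_{z(\tau)}y(\tau)$, and set $v=Dy/d\tau$. At first order, $y$ is the $\Delta z$ of Ref. [5]. We write

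$$
R(X,Y)Z=R^\alpha{}_{\beta\mu\nu}Z^\beta X^\mu Y^\nu,\qquad R_X=\nabla_XR,\qquad R_{XY}=X^\mu Y^\nu\nabla_\mu\nabla_\nu R .
$$

On the surface $\exp_{z(\tau)}[s\,y(\tau)]$, let $U=\partial_\tau$, $Y=\partial_s$ and $A=\nabla_UU$. A prime denotes $\nabla_Y$. Then $Y'=0$, $U'=\nabla_UY$ and $U''=R(Y,U)Y$. Commuting derivatives gives

$$
\begin{aligned}
A'&=\nabla_UU'+R(Y,U)U,\\
A''&=\nabla_UU''+R(Y,U)U'+[R(Y,U)U]'\\
&=R_U(Y,U)Y+R_Y(Y,U)U+4R(Y,U)U'+R(Y,A)Y .
\end{aligned} \tag{19}
$$

The last step uses $R(U',U)Y+R(Y,U')U=R(Y,U)U'$.

We differentiate once more and set $s=0$, where $A=0$, $U=u$ and $U'=v$. The two Bianchi identities give $R_v(y,u)y+R_y(y,v)u=R_u(y,v)y+R_y(y,u)v$. Hence

$$
\begin{aligned}
A'''={}&R_{yu}(y,u)y+R_{yy}(y,u)u+2R_u(y,v)y+6R_y(y,u)v\\
&+4R(y,v)v+4R(y,u)R(y,u)y+R(y,A')y .
\end{aligned} \tag{20}
$$

Now transport Eq. (18) parallelly from $s=1$ to $s=0$. Its left-hand side becomes $A'+\frac12A''+\frac16A'''+O(\varepsilon^4)$. Its right-hand side becomes, to the same accuracy, the self-acceleration

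$$
\begin{gathered}
f=-\mathcal C(W,W)-W\,g\big(W,\mathcal C(W,W)\big),\\
W=u+v+\tfrac12R(y,u)y,\qquad
\mathcal C=C+y^\mu\nabla_\mu C+\tfrac12y^\mu y^\nu\nabla_\mu\nabla_\nu C .
\end{gathered} \tag{21}
$$

In the last term of Eq. (20) we may use $A'=f+O(\varepsilon^2)$. We arrive at the covariant third order correction to the background geodesic:

$$
\begin{aligned}
\frac{D^2y}{d\tau^2}={}&-R(y,u)u-\tfrac12\big[R_y(y,u)u+R_u(y,u)y\big]-2R(y,u)v\\
&-\tfrac16\big[R_{yy}(y,u)u+R_{yu}(y,u)y\big]-\tfrac13R_u(y,v)y-R_y(y,u)v\\
&-\tfrac23\big[R(y,v)v+R(y,u)R(y,u)y\big]\\
&+\underbrace{f}_{\text{self-acceleration}}\ \underbrace{-\,\tfrac16R(y,f)y}_{\text{coupling to curvature}}+O(\varepsilon^4).
\end{aligned} \tag{22}
$$

All tensors are evaluated on the background geodesic. The first three lines are the known finite geodesic deviation [22, 23], and the last line carries the self-force. At first order only two terms survive:

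$$
\frac{D^2y^\alpha}{d\tau^2}=-R^\alpha{}_{\mu\beta\nu}u^\mu y^\beta u^\nu-\tfrac12(g^{\alpha\beta}+u^\alpha u^\beta)\left(2h^{\rm R}_{\mu\beta;\nu}-h^{\rm R}_{\mu\nu;\beta}\right)u^\mu u^\nu .
$$

This is the equation of Refs. [4, 5].

## IV. Discussion and conclusions

Equations (15) and (22) carry the motion of a nonspinning body one order beyond Refs. [6–9]. They follow from the vacuum Einstein equation outside the body, with no point-particle source. Equation (14) extends the second order result to bodies with spin and quadrupole moments, which current waveform models include [24].

The split is fixed by Eq. (6), without knowledge of the force. Changing $r_0$, or replacing $J$ by another rotation- and reflection-covariant right inverse, leaves every proof intact. Our gauge condition on $H$ refers to $\hat g$. Beyond first order, $h^{\rm R}$ therefore need not coincide term by term with the regular field defined in the Lorenz gauge of the background.

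The argument stops at third order for a physical reason. At the next order, tidally induced quadrupoles of size $\varepsilon^5$ exert a force, so the structure of the body matters. In addition, $c_i$ may contain $m^5$ times the four polar vectors of weight 5,

$$
\mathcal E_{ijk}\mathcal E_{jk},\qquad \mathcal B_{ijk}\mathcal B_{jk},\qquad \epsilon_{ijk}\dot{\mathcal E}_{jl}\mathcal B_{kl},\qquad \epsilon_{ijk}\mathcal E_{jl}\dot{\mathcal B}_{kl}.
$$

We have not computed their coefficients.

Like the earlier derivations by matched expansions, our results concern formal series on bounded time intervals. We prove no error estimate over the radiation-reaction time, for which the unexpanded Eq. (18) is the natural starting point. Evaluating the force on a given orbit also requires solving the global third order field equation. Equation (6) supplies the local boundary condition for that problem.

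## Appendix: proofs for the static problem

**(S1).** Let the tensor have degree $p$ and the covector $b$ degree $p-1$.

For $p\ge1$, use the scalar product $\langle P,Q\rangle=P(\partial)Q|_{x=0}$ on polynomials. In it, $x_j$ is adjoint to $\partial_j$, and the multiples of $r^2$ are the orthogonal complement of the harmonic polynomials. If $b$ is orthogonal to the range of div, then $r^2$ divides $x_jb_0$ and $x_{(i}b_{j)}$. Taking $i=j$ shows that $r^2$ divides every $b_\mu$. Since $b$ is harmonic, it vanishes, and div is onto.

For $p\le-2$, write $b_\mu=B_\mu(\partial)\,r^{-1}$, where $B_\mu(\kappa)$ is a homogeneous polynomial of degree $N=-p$. With commas denoting derivatives in κ, set

$$
Q_{0j}=\frac{B_{0,j}}{N},\qquad Q_{ij}=\frac{B_{i,j}+B_{j,i}}{N}-\frac{\kappa_lB_{l,ij}}{N(N-1)} .
$$

Euler's identity gives $\kappa_jQ_{\mu j}=B_\mu$. Thus $b$ is the divergence of $Q_{\mu\nu}(\partial)\,r^{-1}$.

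For $p=-1$, the tensors are $Q_{\mu\nu}/r$ with $Q$ constant and symmetric. Their divergences $Q_{\mu j}\partial_jr^{-1}$ miss exactly the antisymmetric part, which is the term in $d_i$ of Eq. (4). For $p=0$, the tensors are constant, and all the covectors $c_\mu/r$ are missed.

**(S2).** Suppose that $k$ is a solution. By Eq. (2) and the surjectivity of Δ, adding a suitable $\mathsf D\xi$ gives $\mathrm{div}\,\bar k=-b$. The equation then reads $\Delta\bar k=0$, which contradicts (S1).

**(S3).** Polynomials and multipoles have different degrees, so we treat them separately.

If $\mathsf D\xi$ is a multipole, $(\mathsf D\xi)_{00}=0$ gives $M_L=0$. The mixed components of a multipole are divergence-free and tangent to the spheres. If they equal $\partial_i\xi_0$, then $\xi_0$ is harmonic and independent of $r$. It is therefore constant, and $S_L=0$.

If $\mathsf D\xi$ is a polynomial, possibly zero, then so are $\partial_i\xi_0$ and

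$$
2\partial_i\partial_j\xi_l=\partial_i(\mathsf D\xi)_{jl}+\partial_j(\mathsf D\xi)_{il}-\partial_l(\mathsf D\xi)_{ij}.
$$

Hence ξ is a polynomial.

**(S4).** Subtracting $\mathsf D(\Delta^{-1}\mathrm{div}\,\bar k)$, we may assume $\mathrm{div}\,\bar k=0$. Then $\Delta\bar k=-2G_0[k]$.

For $p\ge0$, this equation has a polynomial solution, and the homogeneous solutions are polynomials too. For $p=-\ell-1<0$, $\bar k$ is harmonic. If $\ell=0$, the divergence condition leaves only $\bar k_{00}\propto1/r$. If $\ell\ge1$, (S1) shows that the harmonic divergence-free tensors form a space of dimension

$$
10(2\ell+1)-4(2\ell+3)=12\ell-2 .
$$

The fields $\mathsf D\xi$ with ξ harmonic supply $4(2\ell-1)$ dimensions, and the multipoles supply $2(2\ell+1)$. They are independent by (S3). The total is $12\ell-2$, so they span the space.
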